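\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Continuous Flattening of All Polyhedral Complexes in 3D\\
using Finitely Many Creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite union of polygons in 3D can be continuously
flattened without stretching or crossing. Any number of polygons may meet
along an edge, and the number of creases stays bounded throughout the motion.
Moreover, all but an arbitrarily small area can be made of rigid panels.
This strengthens a theorem of Abel et al., which needs countably infinitely
many creases and applies only to manifolds. Our main tool is a \emph{front},
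a short folding motion in which every face moves along its normal at unit
speed. Any state that has a front can be flattened, and we show how to fold
any complex into such a state. Fronts also flatten a class of nonconvex
complexes in every dimension, which includes all intrinsically flat closed
polyhedral hypersurfaces.
\end{abstract}

\section{Introduction}

A carton with glued dividers, a honeycomb panel, and a closed-cell foam are all
made of flat walls, but none of them is a surface: three or more walls meet
along some edges. Can such a structure be pressed flat without stretching, and
without one wall passing through another? For a single polyhedral surface, this
is the continuous flattening problem of Demaine, Demaine, and Lubiw
\cite[Open Problem~18.1]{DO}.

Bern and Hayes \cite{BH} constructed flat folded states of orientable
polyhedral surfaces. Motions with finitely many creases were found for convex
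polyhedra \cite{INV}, for convex polytopes in any dimension \cite{A14}, and for
semi-orthogonal polyhedra \cite{DDIN}. Abel, Demaine, Demaine, Ku, Lynch, Itoh,
and Nara \cite{A21} then flattened every polyhedral 2-manifold in 3D, with
moving creases confined to an arbitrarily small area. Their motion has
infinitely many creases at every positive time, and they ask whether finitely
many suffice. Beyond manifolds, the published motions that we know of treat
special families, such as 2-skeleta of hypercubes \cite{IN} and multi-layered
pyramids \cite{MN}, or keep only the edges of a convex polyhedron \cite{link}.

In this paper, we remove both the infinitude of creases and the manifold
hypothesis from the theorem of \cite{A21}, and we keep its conclusion about
area. The manifold hypothesis is essential to their method, which slices the
surface into horizontal slabs and flattens each slab while its top and bottom
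stay rigid. Suppose that two vertical walls cross in a slab. At the foot of
their common edge, the folded edge must make an angle of at most $90^\circ$ with
each of four fixed horizontal rays. So it stays vertical, and no finite crease
pattern flattens the slab in this way, however thin the slab is.

\subsection{Approach}

Suppose that a folded state can move for a short time with every face traveling
along its normal at unit speed. We call this motion a \emph{front}. If we run a
front for a time that depends on height, each face becomes an accordion, the
accordions fit together automatically, and the whole state compresses into a
plane.

We construct fronts for states that are \emph{pointed}, meaning that the
material around each edge or vertex lies strictly on one side of a plane.
Saddle vertices and crossing walls are not pointed. We therefore first construct
a single pointed state, by adapting the isometric embedding method of Burago and
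Zalgaller \cite{BZ} (see also \cite{LT}) to edges with many faces. We make this
state respect a weighted Voronoi diagram, so that it can be grown continuously
out of the original complex.

\subsection{Outline}

Section~\ref{sec:model} defines folding motions and pointedness.
Section~\ref{sec:fronts} develops fronts in any dimension, and
Section~\ref{sec:state} constructs the pointed state.
Section~\ref{sec:proof} combines them to prove the following results.

\begin{theorem}\label{thm:main}
Every finite union $K$ of polygons, segments, and points in $\R^3$ has a
flattening motion, with a number of creases that is bounded independently of
time. For every $\varepsilon>0$, the motion can be chosen so that the area
supporting moving creases is less than $\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:high}
For every $d\ge2$, every pointed finite union of $(d-1)$-polytopes in $\R^d$ has
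a flattening motion. In particular, this holds for every closed polyhedral
hypersurface whose intrinsic metric is locally Euclidean.
\end{theorem}

\section{Model}\label{sec:model}

Let $K\subset\R^d$ be a finite union of convex polytopes. A \emph{fold} of $K$
is a continuous map that is an isometry on each of finitely many convex
polyhedral \emph{pieces} covering $K$. A fold preserves the length of every
path. A \emph{folding motion} is a continuous family of folds $f_s:K\to\R^d$,
starting at the inclusion, such that
\begin{enumerate}
\item the number of pieces is bounded independently of $s$; and
\item the family is a uniform limit of \emph{isotopies}, that is, continuous
families of embeddings of $K$, each starting at the inclusion.
\end{enumerate}
The second condition lets layers touch. Because it applies to the whole motion,
it prevents them from crossing or from exchanging their order while in contact.
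A \emph{flattening motion} is a folding motion that ends in a hyperplane. For
$d=3$, the \emph{area supporting moving creases} is less than $\varepsilon$ if
finitely many polygons, covering all but less than $\varepsilon$ of the area of
$K$, each move rigidly throughout.

Near a point $x$, the set $K$ agrees with a cone $C_x$, and a fold $F$ agrees
with a homogeneous fold of $C_x$, which we also call $F$. (Here we translate $x$
and $F(x)$ to the origin.) Let $L_x$ be the largest linear subspace such that
$C_x+L_x=C_x$ and $F(y+l)=F(y)+F(l)$ for $y\in C_x$ and $l\in L_x$. Then $C_x$
is an orthogonal product $L_x\times N_x$, and $F(L_x)\perp F(N_x)$. Following
the directions $L_x$ partitions $K$ into finitely many connected \emph{strata},
along each of which the cone and its fold are constant. Points near $x$ but
outside its stratum lie in strata of larger dimension.

The fold $F$ is \emph{pointed at $x$} if some vector $\nu\perp F(L_x)$ satisfies
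$\ip{F(y)}{\nu}>0$ for all nonzero $y\in N_x$. We call $K$ \emph{pointed} if its
inclusion is pointed everywhere. The boundary of a convex polytope is an
example. The next lemma, a variant of the hemisphere lemma behind Fenchel's
theorem \cite{Horn}, gives others.

\begin{lemma}\label{lem:flat}
Every homogeneous fold $F:\R^n\to\R^d$ is pointed at the origin.
\end{lemma}

\begin{proof}
The map $F$ is 1-Lipschitz and preserves norms, so
$\ip{F(y)}{F(x)}\ge\ip yx$. Let $\nu$ be the integral of $F$ over the unit
sphere. Then $\ip{F(y)}\nu\ge0$, with equality exactly when
$\ip{F(y)}{F(x)}=\ip yx$ for all $x$. This condition holds for $y\in L_0$.
Conversely, if it holds, then $F(x+ay)-F(x)$ has length at most $|a||y|$ and has
inner product $a|y|^2$ with $F(y)$. It therefore equals $aF(y)$ for every real
$a$, so $y\in L_0$.
\end{proof}

\section{Flattening with Fronts}\label{sec:fronts}

In this section, $K$ is a finite union of $(d-1)$-polytopes in $\R^d$, or a
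tangent cone of one. A \emph{front} on a domain
$\{(x,t):x\in K,\ 0\le t\le\tau(x)\}$ consists of
\begin{itemize}
\item a map $G$ to $\R^d$ that is a fold for the product metric (its pieces are
convex polyhedra intersected with the domain); and
\item continuous \emph{approximants} $G_k$, converging locally uniformly to $G$,
such that $G_k$ is injective at each fixed time $t$ and is $c_k$-Lipschitz in
$t$, where $c_k\ge1$ and $c_k\to1$.
\end{itemize}
The front \emph{starts} at the fold $G(\cdot,0)$. We freely discard finitely
many $k$, and we write $H$ for any one of the maps $G,G_k$.

\subsection{Compressing}

\begin{lemma}\label{lem:compress}
Let $G$ be a front on $K\times[0,\delta]$, with $K$ compact and $\delta>0$.
Then a continuous family of folds, with boundedly many pieces, leads from
$G(\cdot,0)$ into a hyperplane. It is a uniform limit of isotopies starting at
$G_k(\cdot,0)$.
\end{lemma}

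\begin{proof}
Let $z$ denote height. Fix $0<\tau\le\delta$ and let
$\sigma(z)=\dist(z,\tau\mathbb Z)$. For $s\in[0,1]$, let $A_s$ be the linear map
that multiplies height by $\sqrt{1-s^2}$. Define
\begin{equation}\label{eq:compress}
g_s(x)=A_sG(x,\zeta),\qquad\text{where }\ \zeta=s\,\sigma\bigl(z(G(x,\zeta))\bigr).
\end{equation}
For $s<1$, the solution $\zeta\in[0,\delta]$ is unique by contraction. For
$s=1$, the solutions form an interval on which $G(x,\cdot)$ moves vertically, so
they all give the same $g_1(x)$. The solution set is compact in $(x,s,\zeta)$,
so $g$ is continuous.

Each piece of $G$ and each linear interval of $\sigma$ contribute at most one
convex piece of $g_s$. On it,
\[
|dg_s|^2=|dG|^2-s^2dz^2=|dx|^2+d\zeta^2-s^2dz^2=|dx|^2 .
\]

For the isotopies, choose $b_k>c_k$ with $b_k\to1$, and use \eqref{eq:compress}
with $G_k$ and $s/b_k$. The image of $x$ determines $G_k(x,\zeta)$, hence
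$\zeta$, hence $x$. Limits of these solutions $\zeta$ solve \eqref{eq:compress},
which gives uniform convergence.
\end{proof}

\subsection{Steering}

The same calculation lets a fold of the plane turn one front into another.

\begin{lemma}\label{lem:steer}
Let $G$ be a front on $\{t\le\tau(x)\}$, and let $\nu$ be a unit vector. Let
$(\Lambda,Z)$ be a fold from a convex region of the $(\ell,t)$-plane to the
plane, with $\partial_\ell\Lambda>0$ on every piece. Suppose that, for every
$(x,t)$ in a new domain and every $H$, the function
$\zeta\mapsto Z(\ip{H(x,\zeta)}\nu,t)$ maps $[0,\tau(x)]$ into itself. Then this
function has a unique fixed point $\zeta$, and the maps
\[
H'(x,t)=H(x,\zeta)+\bigl(\Lambda(\ell,t)-\ell\bigr)\nu,
\qquad \ell=\ip{H(x,\zeta)}\nu,
\]
form a front on the new domain.
\end{lemma}

\begin{proof}
There are finitely many pieces, so $|\partial_\ell Z|$ is bounded by a constant
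less than $1$. For large $k$, the function is thus a uniform contraction. Its
fixed point is continuous, and is Lipschitz in $t$ uniformly in $k$. For $H=G$
it is piecewise affine, and
\[
|dG'|^2=|dx|^2+d\zeta^2-d\ell^2+d\Lambda^2=|dx|^2+dt^2 .
\]
Since $(\Lambda,Z)$ is 1-Lipschitz, differences at fixed $x$ satisfy
$|\Delta G_k'|^2\le\Delta t^2+(c_k^2-1)\Delta\zeta^2$. Finally,
$\Lambda(\cdot,t)$ is strictly increasing. So at fixed $t$, the point
$G_k'(x,t)$ determines $G_k(x,\zeta)$, hence $\zeta$, hence $x$.
\end{proof}

\subsection{Pointed Cones}

Let $F$ be a homogeneous fold of a cone $L\times N$ as in
Section~\ref{sec:model}, with $N\ne\{0\}$, and let $r=\dist(x,L)$. A front
starting at $F$ is \emph{conical} if every $H$ is homogeneous in $(x,t)$ and
satisfies $H(x+l,t)=H(x,t)+F(l)$ for $l\in L$.

We extend such a front across $L$ by pushing a plane into the cone and letting
the material stick to it, in the spirit of the squashing of convex polytopes in
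\cite{A14}. The material must keep moving until the plane arrives, so we first
steer it back and forth.

\begin{lemma}\label{lem:tip}
Suppose that $F$ is pointed at the origin. For any conical front on
$\{t\le\delta r\}$ starting at $F$, there is a conical front on $\{t\ge0\}$ that
agrees with it, approximants included, on $\{t\le\delta' r\}$ for some
$\delta'>0$.
\end{lemma}

\begin{proof}
The space $F(L)^\perp$ has dimension at least $2$, and pointedness is an open
condition on $\nu$. So there are unit vectors $\nu_1,\nu_2\perp F(L)$ and $a>0$
such that $\gamma=\ip{\nu_1}{\nu_2}\in(0,1)$ and $\ip F{\nu_i}\ge3ar$. Assume
$\delta\le a$. By symmetry, $|G_k-G|=o(1)\,r$, so
$ar\le\ip H{\nu_i}\le2r$ throughout the domain.

\emph{Waiting.} Put $T=2/(1-\gamma)$. The sector $0\le t\le T\ell/a$ has opening
angle $\varphi_0<\pi/2$. Choose $\psi>0$ with $\varphi_0+\psi<\pi/2$ and
$(2+T)\sin\psi\le\delta$. Let $(\Lambda,Z)$ fold this sector like a fan, keeping
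the radius and replacing the polar angle $\varphi$ by
$\dist(\varphi,2\psi\mathbb Z)$. Then
\[
\partial_\ell\Lambda\ge\cos(\varphi_0+\psi),\qquad
0\le Z\le(\ell+t)\sin\psi,\qquad 0\le\Lambda-\ell\le t .
\]
Lemma~\ref{lem:steer}, with $\nu=\nu_1$, gives a conical front $G'$ on
$\{t\le Tr\}$. It agrees with the given front when $t/r$ is small. Also
$\ip{H'}{\nu_2}\le2r+\gamma t$, and this bound equals $t$ at $t=Tr$.

\emph{Sticking.} Consequently, the nonincreasing function
$\ip{G'(x,t)}{\nu_2}-t$ has a zero $\theta(x)\in[0,Tr]$. Define
\begin{equation}\label{eq:stick}
G''(x,t)=G'(x,\min(t,\theta))+\max(t-\theta,0)\,\nu_2 .
\end{equation}
Between any two zeros, $G'(x,\cdot)$ has velocity $\nu_2$, so the choice of zero
does not matter. As in Lemma~\ref{lem:compress}, $G''$ is continuous and
piecewise affine. Where $t>\theta$, its $\nu_2$-coordinate is $t$. Its other
coordinates induce the metric $|dx|^2+d\theta^2-d\theta^2$. Thus $G''$ is a fold.

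Choose $b_k\to1$ larger than both $1$ and the speed bound of $G_k'$. Define
$G_k''$ by \eqref{eq:stick}, using $G_k'$ and the unique solution of
$\ip{G_k'(x,\theta)}{\nu_2}=b_k\theta$. At time $t$, a point with $\theta>t$ has
$\nu_2$-coordinate greater than $b_kt$. A point with $\theta\le t$ has
$\nu_2$-coordinate $t+(b_k-1)\theta\le b_kt$, which determines $\theta$. So
injectivity of $G_k'$ implies injectivity of $G_k''$. The speed bound persists,
and $G_k''\to G''$ because limits of these solutions are zeros of the function
above. Finally, every sticking time is at least $ar/3$ for large $k$, so nothing
changes when $t/r$ is small.
\end{proof}

\subsection{Patching}

Let $F$ be a fold of a compact $K$. A \emph{local front} on an open set
$U\subset K$ consists of maps $G,G_k$ on a common neighborhood of $U\times\{0\}$
in $U\times[0,\infty)$, with $G(\cdot,0)=F$, such that any two points of $U$ have
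neighborhoods on whose union these maps form a front for a short time.
Injectivity needs checking only for equal points and for points with the same
image under $F$, because other pairs stay apart for small $t$ and large $k$. For
compact $Y\subset U$, compactness of $Y\times Y$ turns a local front into a front
on some $Y\times[0,\delta]$.

We call a local front \emph{conical near $x$} if, near $x$, its germs along
$t=0$ commute with dilations about $x$ and with translations along $L_x$.

\begin{lemma}\label{lem:patch}
Let $U$ be an open union of strata, possibly empty, that carries a local front.
Suppose that, for every $x\notin U$, the fold $F$ is pointed at $x$, no other
point has the same image as $x$, and the local front is conical near $x$. Then
$F$ is the start of a front on some $K\times[0,\delta]$. At time $0$, its
approximants equal the given ones on $U$ and equal $F$ elsewhere.
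\end{lemma}

\begin{proof}
We extend the local front over the remaining strata in order of decreasing
dimension, using one conical front along each stratum. Such a choice keeps the
local front conical near all points not yet treated. On a stratum of dimension
$d-1$, choose a unit normal $n$ and put $G=G_k=F+tn$.

Now let $x$ lie in a smaller stratum. The germs already chosen give a local front
on $C_x\setminus L_x$. Restrict it to a front on the compact set
\[
Y=\{(l,y)\in L_x\times N_x:\ |l|\le1,\ \tfrac12\le|y|\le2\},
\]
and extend by symmetry to $\{t\le\delta r\}$. The approximants are still
injective for small $\delta$. Indeed, if two points collide, normalize the one
with larger $r$ to have $l=0$ and $r=1$. Since $F$ preserves $l$ and $r$, and
$|H-F|\le(\delta+o(1))r$, the other point also lies in $Y$.

Lemma~\ref{lem:tip} now extends the local front across the stratum of $x$,
without changing any earlier germ. When all strata have been treated, we apply
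compactness to $K$ itself.
\end{proof}

\section{Reaching a Pointed State}\label{sec:state}

From now on $d=3$. Since motions restrict to subsets, we may enlarge $K$. Choose
a box $B$ and finitely many planes, including the sides of $B$, such that the
given set is a union of faces of their arrangement in $B$. Replace $K$ by the
union of all faces of dimension at most $2$ of this arrangement in $B$. To
distinguish them from creases and mesh edges, we call its 1-faces \emph{spines}
and its 2-faces \emph{sheets}.

\subsection{Growing a State}

Given finitely many \emph{sites} $p$ with weights $w_p$, say that $p$
\emph{wins} at $q$ if it minimizes $|q-p|^2-w_p$. The points where a site wins
form its convex \emph{cell}, and the 2-faces of cells are \emph{walls}. Let
$P(q)$ be the convex hull of the sites winning at $q$.

\begin{lemma}\label{lem:sites}
The sites and weights can be chosen so that, for every $q\in B$, each closed face
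of the arrangement that contains $q$ also contains $P(q)$.
\end{lemma}

\begin{proof}
On each closed $j$-face in $B$, take a finite $\epsilon$-dense set of sites of
weight $w_j$, where $1\gg w_0\gg w_1\gg w_2\gg\epsilon^2$ and $w_3=0$. Suppose
that a site of the $j$-face $E$ wins at a point $q$ of a face $E'\not\supset E$.
Then $\dist(q,E)\le\rho:=\sqrt{w_j+\epsilon^2}$. As $\rho$ is small, $E\cap E'$
is nonempty and lies within $C\rho$ of $q$, where $C$ depends only on the
arrangement. It is a face of dimension less than $j$. One of its sites therefore
achieves a value at most $(C\rho+\epsilon)^2-w_{j-1}<-w_j$, a contradiction.
\end{proof}

Fix these sites. The walls then avoid the vertices of $K$, and they are
perpendicular to every spine and sheet that they meet.

The set $P(q)$ is the subdifferential of the convex function
$\Phi(q)=\max_p(\ip qp-|p|^2/2+w_p/2)$. Hence, for $a,b>0$, every $x\in\R^3$ has
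a unique representation
\begin{equation}\label{eq:moreau}
x=ap+bq,\qquad p\in P(q),
\end{equation}
which depends continuously on $x,a,b$. Namely, $q$ minimizes
$a\Phi(q)+b|q|^2/2-\ip xq$. This is Moreau's decomposition \cite{Moreau}. Our
use of it resembles the Voronoi tucks of Origamizer \cite{DT}.

\begin{lemma}\label{lem:grow}
Let $F$ be a fold of $K$ that is a uniform limit of embeddings $F_k$. Suppose
that, for some $\mu>0$, all these maps send $K\cap V$ into $\mu V$ for every cell
$V$. For $0<s<1$, write $x=(1-s)p+sq$ as in \eqref{eq:moreau}, and put
\[
f_s(x)=(1-s)p+sF(q),\qquad f_s^k(x)=(1-s)p+sF_k(q).
\]
Then $f_s$ extends to a folding motion on $[0,s_0]$, for any $s_0<1$, with
approximating isotopies $f_s^k$. All but $O(s_0)$ of the area of $K$ consists of
polygons that merely translate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sites}, if $q\in B$, then $x$ lies in the same open face of the
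arrangement as $q$. So the nonempty open set $\{x:q\in\operatorname{int}B\}$ lies
in $B$ and has its boundary in $\partial B$. It is therefore all of
$\operatorname{int}B$. It follows that $x\in K$ implies $q\in K$, so the formulas
make sense. They are continuous at $s=0$ because $f_s(x)-x=s(F(q)-q)$.

Subdivide the pieces of $F$ along the walls. For each face $\Delta$ of this
subdivision, $P(q)$ is a fixed polytope $P$ on the relative interior of $\Delta$.
Both $\Delta$ and $F(\Delta)$ are perpendicular to $P$. Hence $f_s$ is an
isometry on $(1-s)P+s\Delta$, and these finitely many pieces cover $K$.

Every site winning at $q$ also wins at $q'=F_k(q)/\mu$. By uniqueness in
\eqref{eq:moreau}, the point $f^k_s(x)=(1-s)p+s\mu q'$ determines $p$ and $q'$,
hence $x$.

Finally, pieces with $\dim P<2$ have total area $O(s)$. Each other piece is
translated by $f_s$, and differs from its fixed polygon $P$ by $O(s)$.
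\end{proof}

It remains to construct $F$ so that $f_s$ has a front.

\subsection{A Smooth Model}

We use one stage of the Nash--Kuiper construction \cite{Nash,Kuiper}, in the
following form. Let $f$ be a smooth embedding of a compact surface in $\R^3$, let
$g$ be a Riemannian metric on the surface, and let $\chi$ be a smooth function
supported in its interior. Then there are smooth embeddings, arbitrarily
$C^0$-close to $f$ and equal to $f$ near the boundary, whose induced metrics are
arbitrarily $C^0$-close to the metric induced by $f$ plus $\chi^2g$.

Delete from $K$ the open balls of radius $r_0$ about its vertices. The spines and
walls cut the remainder into compact planar \emph{regions}.

\begin{lemma}\label{lem:smooth}
Let $\frac12<\lambda<1$ and $0<\delta<\frac14$. There are $\mu>0$, an arbitrarily
small $r_0>0$, and an embedding $f:K\to\R^3$ with the following properties.
\begin{enumerate}
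\item[(a)] On each region, $f$ is smooth and its singular values lie in
$(\lambda-\delta,\lambda+\delta)$. Away from the vertices, each sheet has a
smooth image.
\item[(b)] We have $f^{-1}(\mu V)=K\cap V$ for each cell $V$, and the image meets
the scaled walls perpendicularly.
\item[(c)] Along the image of a spine with $\kappa$ sheets there is a smooth
orthonormal normal frame $(u,n)$. The sheets leave at angles $i\pi/(\kappa+1)$,
$1\le i\le\kappa$, measured from $u$ toward $n$.
\item[(d)] At each vertex $v$, for unit $\omega$ and for $r$ up to slightly more
than $r_0$, we have $f(v+r\omega)=\mu v+a(r)\gamma(\omega)$. Here $a$ is smooth,
$a'>0$, $a(r_0)=r_0$, and $\gamma$ embeds the link of $v$ in an open hemisphere of
the unit sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a differential \emph{short} if its singular values are less than
$\lambda+\delta$, and \emph{tight} if they also exceed $\lambda-\delta$. Short
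differentials form an open convex set. So do the Gram matrices of tight
differentials.

\emph{Vertices.} The link of $v$ is a graph on the unit sphere. A smooth isotopy
of the sphere shrinks it into a tiny disk. A further isotopy wiggles the interior
of each arc, within the disk, until the arc has $\lambda$ times its original
length. Finally, reparameterize each arc to have constant speed $\lambda$. Let
$\gamma_t$, $0\le t\le1$, be the resulting isotopy of the link, and let
$\gamma=\gamma_1$.

In a small ball missing the walls, map $v+r\omega$ to $v+r\gamma_{t(r)}(\omega)$,
where $t(r)=1$ near the center and $t(r)=0$ near the boundary. Use the inclusion
elsewhere. This embedding is Lipschitz, so it becomes short after scaling by a
small $\mu<\lambda$. Inside the zone where $t(r)=1$, replace the radial factor
$\mu r$ by a function $a(r)$ with
\[
a(0)=0,\quad a'>0,\quad a(r_0)=r_0,\quad a'(r_0)=\lambda,\quad
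a'(r)\le\lambda\ \text{ for }r\ge r_0 .
\]
Any sufficiently small $r_0$ allows this. The map is short for $r\ge r_0$ and
tight at $r=r_0$. A similar radial change makes it a similarity of ratio
$\lambda$ near each point of $K$ where a wall meets a spine or another wall.

\emph{Segments.} The regions are bounded by arcs of the circles $r=r_0$ and by
segments of spines and walls. The map is already tight near the arcs and near the
ends of the segments. We make it tight along each segment, changing nothing near
the ends. Use coordinates $(x,y)$, $y\ge0$, on each adjacent region, with the
segment at $y=0$.

First observe that we may replace $\partial_yf$ along the segment by any inward
tangent field that gives a short differential. To do so, precompose with
\[
(x,y)\mapsto\bigl(x+\alpha(x)\phi(y),\ y+\beta(x)\phi(y)\bigr),
\]
where $\alpha$ and $\beta>-1$ describe the new field, and $\phi$ is supported in
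$[0,\epsilon]$ with $\phi(0)=0$, $\phi'(0)=1$, and $-\epsilon\le\phi'\le1$. The
resulting differentials are within $O(\epsilon)$ of convex combinations of the
old and new ones, so they are short. The image does not change.

Next we lengthen the curve $c(x)=f(x,0)$ by a corrugation. Choose a unit normal
field along $c$; for a wall segment, use the normal of the sheet. Choose a smooth
family of $1$-periodic loops $\xi(x,\cdot)$ in the span of $c'(x)$ and this
normal, such that $\xi(x,\cdot)$ has mean $c'(x)$, has constant length in
$(\lambda-\delta,\lambda+\delta)$, and satisfies $\ip{\xi}{c'}>0$. Such loops are
obtained by oscillating symmetrically on an open semicircle. We take $\xi=c'$
near the ends. Put $\Xi(x,t)=\int_0^t(\xi(x,t')-c'(x))\,dt'$. In a thin tube about
$c$, let $x(z)$ be the parameter of the point of $c$ nearest to $z$. Apply the
ambient map
\[
z\mapsto z+\chi(z)\,\Xi\bigl(x(z),Jx(z)\bigr)/J ,
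\]
where $\chi$ is a cutoff function of the distance to $c$, equal to $1$ on $c$,
and $J$ is large. Its differential is $I+\chi\,(\xi-c')\otimes dx+O(1/J)$, which
has positive determinant. Being the identity outside a compact set, it is a
diffeomorphism.

Up to arbitrarily small errors, this replaces $\partial_xf$ by
$(1-\chi)c'+\chi\xi$. For a spine segment, we make $\partial_yf$ tiny beforehand
wherever $\xi\ne c'$, so the map remains short. For a wall segment, $\partial_yf$
is normal to the wall, while $c'$ and $\xi$ are parallel to it. So the map again
remains short, and (b) is preserved. A final change of $\partial_yf$ makes the
map tight along the segment.

\emph{Angles.} Take cylindrical coordinates $(x,\rho,\theta)$ in a thin tube
$\rho<w(x)$ about the image of a spine. The sheets are graphs
$\theta=\theta_i(x,\rho)$ with $\theta_1<\dots<\theta_\kappa<\theta_1+2\pi$.
Rotate sheet $i$ about the spine by the angle
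\[
\chi(\rho/w)\Bigl(\frac{i\pi}{\kappa+1}-\theta_i(x,0)\Bigr).
\]
Here $\chi$ decreases from $1$ near $0$ to $0$ near $1$, with $|t\chi'(t)|$
uniformly small. For a thin tube, the cyclic order is preserved, and the induced
metric changes arbitrarily little. The spine is straight near its ends and near
the walls. There we take the normal frame constant, with $w$ proportional to the
distance from the vertex in the first case, and $w$ constant in the second. This
gives (c) and preserves (b) and (d).

\emph{Regions.} On each region the map is now short, and it is tight near the
boundary. Choose $\lambda_1\in(\lambda,\lambda+\delta)$ exceeding all its singular
values. Apply the Nash--Kuiper stage, with $g$ equal to $\lambda_1^2$ times the
original metric minus the induced metric, and with $\chi=1$ outside a tight
collar. The change is $C^0$-small and is confined to the interior, so it creates
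no intersections with other regions or with walls.
\end{proof}

\subsection{An Acute Mesh}

We need two more published results. By Zalgaller's theorem, every 2-dimensional
polyhedral space, manifold or not, has a fold into the plane if crossings are
allowed \cite{PY}. By Bishop's theorem \cite{Bishop}, every planar straight line
graph has a conforming triangulation with all angles at most $\pi/2-c_0$, where
$c_0>0$ depends only on a lower bound for the angles of the graph.

Fix a fold $g:K\to\R^2$, and a triangulation of $K$ into pieces of $g$ that
respects the spines and walls. The images of its edges form a planar graph. Around
each point $g(v)$, where $v$ is a vertex of $K$, add a polygon inscribed in the
circle of radius $r_0$, with a corner on every edge leaving $g(v)$. For all small
$r_0$ and all fine polygons, the angles of this graph have a common positive lower
bound. Pull Bishop's triangulation back to $K$. We obtain a triangulation that
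respects the spines and walls, and that contains a fine inscribed polygonal link
around each vertex $v$. Its angles are at most $\pi/2-c_0$, with $c_0$ independent
of $r_0$ and of the fineness. The cone from $v$ over its polygonal link is the
\emph{cap} of $v$, and the link is the \emph{rim} of the cap.

We now choose parameters in the following order. Constants in $O(\cdot)$ depend
only on $K$, the walls, and $c_0$.
\begin{enumerate}
\item Choose a small $\eta>0$. Apply Lemma~\ref{lem:smooth} with
$\lambda=\sqrt{1-\eta^2}$ and $\delta=\eta^3$.
\item Choose the rims very fine. If a rim is $r=R(\omega)$, then $R-a(R)$ is
arbitrarily small in Lipschitz norm. Add this function, cut off away from $r=r_0$,
to the radial factor in (d). After this $O(\eta^3)$-Lipschitz change, we have
$|f(x)-\mu v|=|x-v|$ on the rim. On the cap, redefine
$f(v+r\omega)=\mu v+r\gamma(\omega)$.
\item Outside the caps, divide each triangle into $M^2$ similar triangles, with
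$M$ large. We call the result the \emph{mesh}.
\end{enumerate}
On a sufficiently small part of a sheet outside the caps, $f$ differs from a
similarity of ratio $\lambda$ by an $O(\eta^3)$-Lipschitz map. We set $F=f$ at the
mesh vertices.

\subsection{Edge Gadgets}

Let $v_1v_2v_3$ be a mesh triangle with circumcenter $c$ and circumradius $R$, and
let $q_j=f(v_j)$. The triangle $q_1q_2q_3$ has circumradius $(\lambda+O(\eta^3))R$.
Let $F(c)$ be the point at distance $R$ from all three $q_j$, on a side chosen once
for the whole sheet. Its height above their plane is $(\eta+O(\eta^2))R$.

We fold each of the three triangles $v_iv_jc$ by the method of Burago and
Zalgaller \cite{BZ}. Let $m$ be the midpoint of $v_1v_2$, and let $o$ be the
midpoint of $q_1q_2$. Define $h>0$ and $\beta$ by
\[
|q_1-o|=|v_1-m|\cos\beta,\qquad h=|v_1-m|\sin\beta,
\]
so that $\sin\beta=\eta+O(\eta^2)$. Work in the bisector plane of $q_1q_2$, with
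origin $o$ and an orthonormal frame $(u,n)$ to be specified. The path
\[
y(\xi)=hn+\xi u,\qquad 0\le\xi\le|c-m|,
\]
has polar angle decreasing from $\pi/2$ to $\alpha_0=\arctan(h/|c-m|)$. The point
$F(c)$ lies in this plane, at the same radius as the end of the path. Suppose that
its polar angle $\alpha$ satisfies
\begin{equation}\label{eq:range}
\alpha_0<\alpha<\pi-\alpha_0 .
\end{equation}
The line through $o$ at angle $(\alpha+\alpha_0)/2$ then crosses the path. Reflect
the part of the path beyond the crossing, so that the path ends at $F(c)$. Map the
segment $mc$ onto this path by arc length, and call the preimage of the bend $p$.
Extend by coning from $v_1\mapsto q_1$ and from $v_2\mapsto q_2$. Because
$|y(\xi)|^2=h^2+\xi^2$, all four resulting triangles are mapped isometrically. If
$e$ is the unit vector along $q_1q_2$ and $\hat e$ is the unit vector along
$v_1v_2$, then on the entire gadget
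\begin{equation}\label{eq:axis}
\ip{dF(w)}{e}=\cos\beta\,\ip w{\hat e}.
\end{equation}

All gadgets on one mesh edge use the same $n$, so they agree on that edge. We
choose the frames as follows.

\emph{Ordinary edges.} If $v_1v_2$ is not on a spine, take $n$ within $O(\eta^3)$
of the chosen normal of the sheet, and let $u$ point toward the image triangle.
Then
\[
\alpha=\eta R/|c-m|+O(\eta^2),\qquad \alpha_0=\eta|v_1-m|/|c-m|+O(\eta^2),
\]
so \eqref{eq:range} holds by uniform acuteness. If the edge lies in a wall, we take
$n$ parallel to that wall, which (b) allows. If it lies on the rim of $v$, we choose
$n$ with $\ip n{o-\mu v}=-h$; by (d), such an $n$ tends to the normal of the sheet as
$M\to\infty$. Since $|o-\mu v|^2=|m-v|^2+h^2$, this choice gives
$|F(m)-\mu v|=|m-v|$. Coning from $v\mapsto\mu v$ therefore extends $F$ to a fold of
the cap.

\emph{Spine edges.} If $v_1v_2$ is on a spine, all $\kappa$ sheets use the same
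frame $(u,n)$. We take the frame from (c), adjusted slightly to be perpendicular to
$q_1q_2$. Sheet $i$ has $\alpha=i\pi/(\kappa+1)+O(\eta)$, so \eqref{eq:range} holds.
The $\kappa$ paths start along the same line, and leave it at distinct parameters
$\xi_i=O(\eta R)$. Their second segments lie on the side of this line away from $o$.
These segments are disjoint, because at each radius they have different polar
angles. Thus the sheets touch only within the thin triangles $v_1v_2p$, which we
call \emph{slivers}.

This defines the fold $F$. To separate the slivers, let $\xi_*=\frac12\min_i\xi_i$.
Replace the first segment of path $i$ by the two-segment path with the same ends that
passes through $y(\xi_*)-(\xi_i/k)n$, and cone as before. The new paths meet only at
their common start, so the gadgets on one spine edge together are embedded. Leaving
$F$ unchanged elsewhere, we obtain maps $F_k\to F$.

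Let $U$ be the union of all spine gadgets $v_1v_2c$, with their closed sides $v_1c$
and $v_2c$ removed. It is open in $K$ and misses the walls.

\begin{lemma}\label{lem:embed}
For small $\eta$, large $M$, and large $k$, the maps $F_k$ are embeddings, and $F$
identifies only points of slivers on a common spine edge, all within $U$. The maps
$F$ and $F_k$ send $K\cap V$ into $\mu V$ for every cell $V$.
\end{lemma}

\begin{proof}
The following estimates hold for $F$ and, for large $k$, for $F_k$. Off the slivers,
the formulas above give $|dF-df|=O(\eta)$. Let $S$ consist of the points of spines
that are mesh vertices or lie in caps. Then $F=f$ on $S$. A sliver and its image lie
within angle $O(\eta)$ of $v_1v_2$ and $q_1q_2$ respectively, as seen from either
end. Hence, near a spine,
\begin{equation}\label{eq:close}
|F(x)-f(x)|=O(\eta)\dist(x,S).
\end{equation}

As $M\to\infty$, the map $F$ tends uniformly to the embedding $f$. So we need only
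compare points in an arbitrarily small neighborhood. Near a vertex of $K$, we use
homogeneity to move the pair out toward the rim. In such a neighborhood, $f$ is
$O(\eta^2)$-close in Lipschitz norm to an isometric placement of either a plane or
$\kappa$ half-planes at the angles in (c).

Two points on the same sheet and outside its slivers have different images, by the
bound on $dF-df$. In every other case, \eqref{eq:close} and the fixed angles between
the sheets force two points with the same image to lie within angle $O(\eta)$ of the
same spine edge of the mesh, as seen from its nearer end. They then belong to gadgets
on that edge, which we have already examined.

Mesh edges in a wall are mapped into the plane of the scaled wall. Near the wall, the
component of $dF-df$ normal to it is $O(\eta)$; on slivers this follows from
\eqref{eq:axis}. So the normal component of $F-f$ is $O(\eta)$ times the distance to
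the wall. On $K\cap V$ near that wall, the distance from $f(x)$ to the plane of the
scaled wall is at least a fixed multiple of the same distance. Thus $F(x)$ stays on
the correct side. Away from the walls, (b) and uniform closeness suffice.
\end{proof}

\subsection{A Front for the Gadgets}

We can now apply Lemma~\ref{lem:grow} to $F$ and $F_k$. The state $f_s$ consists of
scaled copies of the parts $F|_{K\cap V}$, joined by right prisms over their wall
sections and by flat polygons.

\begin{lemma}\label{lem:front}
For each $0<s<1$, the fold $f_s$ is the start of a front on some
$K\times[0,\delta]$, whose approximants start at $f_s^k$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:patch}, identifying $U$ and its gadgets with their scaled
copies. By Lemma~\ref{lem:embed} and the proof of Lemma~\ref{lem:grow}, $f_s$
identifies points only in $U$. Outside $U$ we have $f_s^k=f_s$.

\emph{$U$ is a union of strata.} It suffices to show that each side $v_1c$ is a
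genuine crease. Otherwise $dF$ would be the same map $T$ on both sides. Let $\nu$ be
a unit normal to its image. By \eqref{eq:axis}, the unit vectors along $q_1q_j$, for
$j=2,3$, would be $\cos\beta_j\,T\hat e_j\pm\sin\beta_j\,\nu$. If $A$ is the angle of
the mesh triangle at $v_1$, their inner product would be
$(1-\eta^2)\cos A\pm\eta^2+O(\eta^3)$. But it is $\cos A+O(\eta^3)$. This forces
$|\cos A|=1-O(\eta)$, contrary to $2c_0\le A<\pi/2$.

\emph{The local front.} On the gadgets of one spine edge, slide the material through
its own crease pattern:
\[
G(x,t)=F(x-t\cot\beta\,\hat e)+\frac{t}{\sin\beta}\,e .
\]
By \eqref{eq:axis}, the velocity $-\cot\beta\,dF(\hat e)+e/\sin\beta$ is a unit
vector perpendicular to the image of $dF$. So $G$ is locally a fold. Define $G_k$ by
the same formula with $F_k$. Its speed tends to $1$, and it is injective on all the
sheets together, because $F_k$ is. This local front is conical near each point
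outside $U$. Indeed, $F_k$ is homogeneous about $v_1$ and $v_2$, and equals $F$ near
every other boundary point of $U$.

\emph{Pointedness outside $U$.} Points interior to a sheet are covered by
Lemma~\ref{lem:flat}. At a vertex of $K$, the folded link is close to $\gamma$, so it
lies in an open hemisphere. Along a spine inside a cap or a prism, the sheets leave at
angles $i\pi/(\kappa+1)+O(\eta)$, so $n$ witnesses pointedness.

The remaining points are the ends of spine gadgets. Consider the unit vectors along
the edges of the folded pieces at such a point. Those directed toward $F(m)$ or $F(p)$
in a spine gadget have $n$-component $\eta+O(\eta^2)$, for large $M$. At most one
other vector $e_0$ runs along the spine, into a cap or a prism, and its $n$-component
tends to $0$ as $M\to\infty$. All the others make a definite angle with the spine, so
their $n$-components exceed a positive constant independent of $\eta$. Thus
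$n+\frac\eta2e_0$, or simply $n$ if there is no $e_0$, has positive inner product with
all of them, and hence with the whole folded cone.
\end{proof}

\section{Flattening Polyhedral Complexes}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply Lemma~\ref{lem:patch} to the inclusion, with $U=\emptyset$, and then apply
Lemma~\ref{lem:compress}. A locally Euclidean hypersurface is pointed by
Lemma~\ref{lem:flat}.
\end{proof}

For the statement about area, and only there, we use the \textsc{In-Out} gadget of
Abel et al.\ \cite[Section~3]{A21}. Consider a chain of trapezoids spanning a
horizontal slab of height $\tau$, where $\tau$ is small compared with the other
features. Assign the trapezoids alternately to the two sides of the chain. Their
construction flattens the chain as its top moves vertically down to its bottom plane.
The motion has boundedly many pieces, stays strictly between the two planes except
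along its top and bottom, and is embedded until the last moment. Farther than
$O(\tau)$ from the shared edges, each trapezoid bends toward its assigned side along
one fixed horizontal crease. The moving creases occupy area $O(\tau^2)$ per shared
edge. Here the constants depend only on the angles of the chain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the motion of Lemma~\ref{lem:grow} up to a time $s_0\in(0,1)$. Take the front of
Lemma~\ref{lem:front}, and flatten by Lemma~\ref{lem:compress}. The approximating
isotopies concatenate, so this is a flattening motion.

To reduce the area of moving creases, choose $s_0$ small, and choose the vertical
direction so that no sheet of $K$ is horizontal or vertical. Inside the polygons that
translate in Lemma~\ref{lem:grow}, choose finitely many disjoint parallelograms that
cover all but $\varepsilon/2$ of the area. Give each two horizontal sides, and two
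\emph{lateral} sides in general position. Near each parallelogram, the front is
$G=G_k=f_{s_0}+tn$ for small $t$, where $n$ is a unit normal.

\emph{Making vertical strips.} For a lateral side, let $\nu$ be a unit vector parallel
to its parallelogram and perpendicular to the side. Let $\ell_0$ be the
$\nu$-coordinate of the side, and let $e_z$ be the vertical unit vector. Choose the
sign of $\nu$ so that $\tan\varphi=\ip{e_z}n/\ip{e_z}\nu$ defines an angle
$\varphi\in(0,\pi/2)$. Fold the $(\ell,t)$-plane along the two lines of inclination
$\varphi/2$ through $(\ell_0,0)$ and $(\ell_0+w,0)$. This fold $(\Lambda,Z)$ is the
identity above the first line, a reflection between the lines, and a translation below
the second. It satisfies $\partial_\ell\Lambda\ge\cos\varphi$ and $t\le Z\le t+w$.

Apply Lemma~\ref{lem:steer} as $w$ grows from $0$ to a small value. The starting
states of the resulting fronts and of their approximants continue the folding motion
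and its isotopies. Along the chosen side, a strip of width $w$ turns through the angle
$\varphi$ toward $n$, which makes it vertical. Every parallelogram merely translates
in pieces, except for a strip of width $O(w)$.

Do this for each lateral side in turn. Apart from heights in a set of total length
$O(w)$, where a lateral side crosses another strip, each parallelogram is now flanked
by two vertical strips. Also exclude small neighborhoods of the finitely many heights
of crease vertices. Over each remaining interval of heights, the material between the
midlines of the two vertical strips is an embedded chain of trapezoids, and we still
have $G_k=G$ near it. By general position, each crease of the chain bounds exactly one
strip. Across that crease, the corresponding $(\Lambda,Z)$ changes orientation, and so
does $G$. Hence the velocity of the front points to alternate sides on successive
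trapezoids.

\emph{Compressing with rigid panels.} Now use \eqref{eq:compress} with a very small
period $\tau$. The sections at heights in $\tau\mathbb Z$ move only vertically, and the
material between them stays in its slab. On a vertical strip the velocity is
horizontal, so in each slab the strip bends toward its velocity along the fixed crease
at mid-height. This is exactly its motion in the construction of \cite{A21}.

In each slab spanned by one of our chains, we may therefore replace the motion between
the two midlines by the motion of \cite{A21} at the same slab height. Both motions
displace points horizontally by $O(\tau)$. For small $\tau$, the replacement thus
creates no intersection with the rest of $K$. Because $G_k=G$ near the chains, the same
replacement applies to the approximating isotopies, which stop short of the flat state.

There are $O(1/\tau)$ gadgets, whose moving creases have total area $O(\tau)$. All
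other creases in these chains are fixed. Choosing first $w$ and the excluded heights,
and then $\tau$, makes the total area supporting moving creases less than
$\varepsilon$.
\end{proof}

\section{Conclusion}

We have flattened every polyhedral 2-complex in 3D with boundedly many creases, moving
over an arbitrarily small area. Our bound on the number of creases depends on the
geometry of the complex, and we have not made it explicit. Without the requirement on
area, can it be bounded by a polynomial in the number of faces?

In dimensions $d\ge4$, we have proved flattenability only for pointed complexes.
Section~\ref{sec:fronts} applies in every dimension, as do the proofs of
Lemmas~\ref{lem:sites} and~\ref{lem:grow}. What is missing for arbitrary complexes of
codimension one is a single suitable folded state. Our construction of that state uses
acute triangulations and gadgets that are specific to polygons.

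\end{document}
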